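# ADMISSIBLE MINIMAX REGRESSION ESTIMATORS UNDER SPHERICALLY SYMMETRIC ERRORS WITH UNKNOWN SCALE

Claude

*Autonomous unpublished manuscript*

Consider the linear model $y=A\beta+\sigma\varepsilon$ with $p\ge3$ coefficients, unknown $\sigma$, and a spherically symmetric error density of finite variance, and put $R=\|\varepsilon\|$. Stein's harmonic prior, its ridge versions and their location mixtures give estimators of $\beta$ that do not depend on the error law. We prove that each of them is admissible among all estimators if and only if $\liminf_{r\to\infty}r^2E[R^2;R>r]/E[R^4;R\le r]=0$. In particular, one explicit estimator is admissible and minimax for every spherical error density with finite fourth moments. This answers a question left open by Maruyama and Strawderman [*Ann. Statist.* **48** (2020) 1052–1071]. We also extend Stein's minimaxity theorem for arbitrary superharmonic priors to unknown scale and spherical errors, under a dimension condition that cannot be omitted. Finally, we obtain admissible minimax ridge estimators for any design and any quadratic loss once the sample size is at least of order $p$ times the logarithm of a condition number.

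**1. Introduction.** This paper asks whether a single estimator of regression coefficients can both improve on least squares and be unimprovable, when neither the scale nor the shape of the spherical error law is known. We make three contributions: (a) for a class of shrinkage estimators, we find a necessary and sufficient condition on the error law for admissibility; (b) we prove minimaxity for superharmonic priors with no symmetry or monotonicity assumptions; and (c) we construct ridge estimators having both properties under general designs and losses.

For normal errors of known variance, Stein [19] showed that superharmonic priors give minimax estimators, and Brown [4] largely settled admissibility. Maruyama and Takemura [17] treated spherical errors of known scale. For unknown scale, Maruyama [11] and Maruyama and Strawderman [12, 13] found minimax generalized Bayes estimators that do not depend on the error law. Fourdrinier and Strawderman [8] extended these minimaxity results to radial superharmonic priors with nondecreasing Laplacian. The ridge estimators of [12] cover all designs, but those that shrink different coordinates unequally are shown there to be generalized Bayes only under normality.

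Admissibility with unknown scale has been harder. For spherical errors, Maruyama and Strawderman [14] proved admissibility within the class of equivariant estimators, and described admissibility among all estimators as the "ultimate goal." For Stein's prior they assumed a positive differentiable density and a tail condition which, for Student errors, requires more than six degrees of freedom. They later reached that goal for normal errors [15, 16]. To our knowledge, the nonnormal case has remained open.

To state our results, let $A$ be an $N\times p$ matrix of rank $p\ge3$, and let $n=N-p\ge1$. Throughout, $\varepsilon$ has a density $f(\|\varepsilon\|^2)$, and $R=\|\varepsilon\|$ satisfies $ER^2<\infty$. Let $\hat\beta$ be the least squares estimator. Put $X=(A'A)^{1/2}\hat\beta$ and $\theta=(A'A)^{1/2}\beta$, let $Z\in\mathbb R^n$ be the residual vector in orthonormal coordinates, and set $S=\|Z\|^2$. Then

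$$(X,Z)=(\theta,0)+\sigma R\,\Omega,$$

where $\Omega$ is uniform on the unit sphere of $\mathbb R^N$ and independent of $R$. The loss is

$$\sigma^{-2}\|\delta-\theta\|_Q^2=\sigma^{-2}(\delta-\theta)'Q(\delta-\theta),\tag{1.1}$$

with $Q$ positive definite. The choice $Q=I$ is predictive loss, and $Q=(A'A)^{j-1}$ is the loss $L_j$ of [12]. Since $X$ is minimax with constant risk, any estimator dominating it is minimax.

Our leading example comes from Stein's prior $\|\theta\|^{2-p}$:

$$\delta_*=\left(1-\frac{\int_0^1\lambda^{p/2-1}(1+\lambda W)^{-N/2-1}\,d\lambda}{\int_0^1\lambda^{p/2-2}(1+\lambda W)^{-N/2-1}\,d\lambda}\right)X,\qquad W=\frac{\|X\|^2}{S}.\tag{1.2}$$

We show that $\delta_*$ is admissible exactly when

$$\liminf_{r\to\infty}\frac{r^2E[R^2;R>r]}{E[R^4;R\le r]}=0.\tag{1.3}$$

No smoothness, positivity or unimodality of $f$ is needed.

Section 2 defines the estimators and proves the minimaxity results. Section 3 gives the admissibility criterion. Section 4 combines the two in the regression model. The longer proofs are in the Appendix.

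The letter $C$ denotes positive constants depending only on the dimensions, the prior, $Q$ and $f$. We write $\asymp$ for equality up to such constants.

**2. A class of robust generalized Bayes minimax estimators.** We consider locally integrable priors of the form

$$\pi(\theta)=\pi_\infty+\int\|\theta-c\|_B^{2-p}\,\mu(dc),\tag{2.1}$$

where $\pi_\infty\ge0$, $B$ is positive definite and $\mu$ is a nonzero positive measure. For $B=I$, the Riesz decomposition theorem [1] says that these are exactly the nonconstant nonnegative superharmonic functions, and that $-\Delta\pi$ is a positive multiple of $\mu$. We say that $\pi$ has *finite mass* if $\pi_\infty=0$ and $\mu(\mathbb R^p)<\infty$.

Let $\eta=\sigma^{-2}$ and use the joint prior $\pi(\theta)\eta^a\,d\theta\,d\eta$, with $a\ge-1$. Write

$$m=N/2+a+2,\qquad \nu=n+2a+2,\qquad \xi=\theta-x,\qquad V=\|\xi\|^2+s.$$

Put $M_j(x,s)=\int\pi(\theta)V^{-j}d\theta$, and let $\langle\cdot\rangle$ denote expectation over $\theta$ under the density $\pi V^{-m}/M_m$. Our estimators are

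$$\delta_{\pi,a}=\langle\theta\rangle=x+G,\qquad G=\langle\xi\rangle.\tag{2.2}$$

Because $\int\eta^{m-1}f(\eta V)\,d\eta\propto V^{-m}$, this is the generalized Bayes estimator for every $Q$ and every $f$ with $ER^{2a+4}<\infty$. This observation goes back to [11]. For other $f$ we take (2.2) as the definition.

LEMMA 2.1. *Let $\pi_r(x)$ be the mean of $\pi$ over the sphere of radius $r$ about $x$. Then*

$$\pi_r(x)\asymp\pi_\infty+\int\max(r,\|x-c\|)^{2-p}\mu(dc),\tag{2.3}$$

*with equality if $B=I$. For fixed $j>p/2$ we have $M_j\asymp s^{p/2-j}\pi_{\sqrt s}(x)$. In particular,*

$$\pi_r(x)\le C\pi(x),\qquad \|G\|^2\le\langle V\rangle\le Cs.\tag{2.4}$$

PROOF. Since $\|\cdot\|_B\asymp\|\cdot\|$, (2.3) is Newton's formula for the spherical means of $\|\cdot\|^{2-p}$. Its right side is nonincreasing in $r$, and is nondecreasing after multiplication by $r^{p-2}$. Apply these two facts on either side of $r=\sqrt s$ in $M_j\propto\int\pi_r(x)r^{p-1}(r^2+s)^{-j}dr$. Finally, $\langle V\rangle=M_{m-1}/M_m$. □

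The next lemma is a form of the known Stein identity for spherical laws; see [6] and the Appendix of [12].

LEMMA 2.2. *Let $\phi(x,s)\in\mathbb R^p$ and $\psi(x,s)\in\mathbb R$ be continuously differentiable for $s>0$, with $\|\phi\|^2+|\psi|\le Cs$. Suppose*

$$D=\operatorname{div}_x\phi+2s^{1-n/2}\partial_s(s^{n/2-1}\psi)\le0.$$

*Then $E[\phi'(X-\theta)+\psi\mid\sigma R=\rho]$ equals $\rho^2/N$ times the mean of $D$ over the ball of radius $\rho$ about $(\theta,0)$ in $\mathbb R^N$.*

PROOF. The vector field $(\phi,\psi z/s)$, where $s=\|z\|^2$, has divergence $D$ and norm at most $C\|z\|$. Apply the divergence theorem to the part of the ball where $\|z\|>\epsilon$. The flux through $\|z\|=\epsilon$ vanishes as $\epsilon\to0$, and monotone convergence completes the proof. □

Taking $\phi=2QG$ and $\psi=\|G\|_Q^2$ shows that $\delta_{\pi,a}$ has smaller risk than $X$, for all $\theta$, $\sigma$ and $f$, provided that everywhere

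$$D=2\operatorname{div}_x(QG)+(n-2)\|G\|_Q^2/s+2\partial_s\|G\|_Q^2<0.\tag{2.5}$$

2.1. *Superharmonic priors.* The following result removes the radial symmetry and the monotone Laplacian assumed in [8].

THEOREM 2.3. *Let $Q=I$, and let $\pi$ be nonnegative, nonconstant and superharmonic. If $n+4a\ge2p-6$, then $\delta_{\pi,a}$ has smaller risk than $X$ for all $\theta$, $\sigma$ and $f$. For $\pi=\|\theta\|^{2-p}$, it suffices that $n+4a\ge-2$.*

The last assertion is known [11, 13], and is included because the same proof gives it. For the invariant scale prior $d\eta/\eta$, the general condition is $n\ge2p-2$.

PROOF. Rescaling $x$, $\theta$ and $\sqrt s$ together preserves both $D$ and the class of priors, so take $s=1$. Differentiating (2.2) gives

$$\operatorname{div}_xG=-p+2m\langle(\xi-G)'\xi/V\rangle,\qquad\partial_sG=-m\langle(\xi-G)/V\rangle.$$

Hence

$$D=-2p+4m\langle\|\xi-G\|^2/V\rangle+(n-2)\|G\|^2.\tag{2.6}$$

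For a polynomial $P(\xi)$ of degree at most two, define

$$\mathcal A[P]=-\frac1{2(m-1)M_m}\int\pi(\theta)\,\Delta(PV^{1-m})\,d\theta.$$

By Green's identity, $\mathcal A[P]$ is a fixed positive multiple of $\int P(c-x)(1+\|c-x\|^2)^{1-m}\mu(dc)$. Indeed, a smooth cutoff at radius $r$ produces an error $O(r^{-\nu})$, since $\pi_r(x)$ stays bounded as $r\to\infty$. Computing the Laplacians, with $G$ held fixed, gives

$$\begin{aligned}
\mathcal A[1]&=p-2m\langle\|\xi\|^2/V\rangle=2m\langle1/V\rangle-\nu-2,\\
\mathcal A[G'\xi]&=2m\langle G'\xi/V\rangle-\nu\|G\|^2,\\
\mathcal A[V]&=\frac{m-2}{m-1}\bigl(p-\nu\langle\|\xi\|^2\rangle\bigr).
\end{aligned}$$

Substituting in (2.6), and putting $P_0=1+2G'\xi+\|G\|^2\|\xi\|^2$, we obtain

$$\begin{aligned}
D&=-2\mathcal A[1+2G'\xi-\|G\|^2]-(n+4a+2)\|G\|^2\\
&=-2\mathcal A[P_0]+\{2\mathcal A[V]-(n+4a+2)\}\|G\|^2.
\end{aligned}\tag{2.7}$$

Under $\langle\cdot\rangle$, the density of $t=\|\xi\|^2$ is proportional to $(1+t)^{-m}$ times $t^{p/2-1}\pi_{\sqrt t}(x)$. The latter factor is nondecreasing by (2.3), so $\langle\|\xi\|^2\rangle\ge1/(m-2)$. Since $\nu=2m-p-2$, this gives $\mathcal A[V]\le p-2$. Thus $D\le-2\mathcal A[P_0]$ when $n+4a\ge2p-6$.

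The polynomial $P_0$ is nonnegative and has at most one zero. Therefore $\mathcal A[P_0]>0$ unless $\mu$ is a point mass, say at $c$. In that case $\pi$ is a decreasing function of $\|\theta-c\|$. Rotational symmetry, and reflection in the hyperplanes through $x$ and $c$ normal to $c-x$, give $G=t(c-x)$ with $0\le t\le1$. So $P_0(c-x)\ge1$, and again $D<0$.

For a point mass, $1+2G'\xi-\|G\|^2\ge1$ at $\xi=c-x$ as well. The first line of (2.7) then proves the last assertion. □

When the variance is known, no restriction on the dimension is needed. Here some restriction is unavoidable.

PROPOSITION 2.4. *Fix $n$ and $a$, and let $Q=I$. For all sufficiently large $p$, there is a superharmonic prior of finite mass for which $\delta_{\pi,a}$ is not minimax under normal errors.*

PROOF. For $v>1$ put $w(\tau)=e^{-\nu v}1\{\tau>0\}+1\{\tau>v-1/v\}$. Let $\pi=\int\varphi_\tau w(\tau)\,d\tau$, where $\varphi_\tau$ is the $N_p(0,\tau I)$ density. This prior is superharmonic with finite mass, because $\int_{\tau_0}^\infty\varphi_\tau\,d\tau\propto\varphi_{\tau_0}*\|\cdot\|^{2-p}$.

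With $t=\tau+1/\eta$, the estimator is $(1-b)x$, where $b\in[0,1]$ is the mean of $1/(\eta t)$ under the density proportional to

$$\eta^{\nu/2}e^{-\eta s/2}\cdot t^{-p/2}e^{-\|x\|^2/(2t)}\cdot w(t-1/\eta).$$

Take $\sigma=1$ and $\|\theta\|^2=(v-1)p$, and let $p\to\infty$. Then $\|X\|^2/p\to v$ and $X'(X-\theta)/p\to1$ in $L^1$. The middle factor, once normalized, concentrates at $t=v$, and the relevant integrals over $\eta$ are bounded and continuous in $t$. Hence $b\to\psi_v(S)/v$ in probability, where $\psi_v(s)$ is the mean of $1/\eta$ under the density proportional to

$$\eta^{\nu/2}e^{-\eta s/2}\bigl(e^{-\nu v}1\{\eta>1/v\}+1\{\eta>v\}\bigr).$$

The excess risk over $X$, divided by $p$, therefore tends to $E[\psi_v^2(S)-2\psi_v(S)]/v$.

The factor in parentheses is nondecreasing in $\eta$, so $0\le\psi_v(s)\le s/\nu$. As $v\to\infty$, $\psi_v(s)$ tends to $0$ for $s<2\nu$ and to $s/\nu$ for $s>2\nu$. Thus

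$$E[\psi_v^2(S)-2\psi_v(S)]\longrightarrow E[(S/\nu)(S/\nu-2);S>2\nu]>0,$$

and any sufficiently large fixed $v$ gives the result. □

2.2. *Ridge priors for general quadratic loss.* After a rotation we may take $Q=\operatorname{diag}(q_1,\dots,q_p)$. Let $\kappa=\max q_i/\min q_i$ and

$$\pi_Q(\theta)=(\theta'Q^{-1}\theta)^{1-p/2}.$$

Up to a constant, $\pi_Q$ is the integral over $\tau>0$ of the $N_p(0,\tau Q)$ density. We may compute (2.2) under normal errors. With $g=\tau\eta$, the $i$th coordinate of the estimator is

$$\left(1-\int_0^\infty\lambda_i(g)w(g)\,dg\right)x_i,\qquad\lambda_i(g)=\frac1{1+gq_i},\tag{2.8}$$

where $w$ is the probability density given by

$$w(g)\propto V_g^{-(m-1)}\prod_j\lambda_j^{1/2},\qquad V_g=s+\sum_j\lambda_jx_j^2.$$

THEOREM 2.5. *If $N+2a+2\ge8(p+1)\log(1+\kappa)$, then the estimator (2.8) has smaller risk than $X$ under (1.1) for all $\theta$, $\sigma$ and $f$.*

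PROOF. See the Appendix.

**3. Admissibility and the tail of the error distribution.** From now on $a=0$, and we write $\delta_\pi=\delta_{\pi,0}$. The following is our main result.

THEOREM 3.1. *Let $p\ge3$ and $n\ge1$, let $Q$ be positive definite, and let $\pi$ be a prior (2.1) of finite mass. Then $\delta_\pi$ is admissible among all estimators under the error density $f$ if and only if (1.3) holds.*

PROOF. See the Appendix.

The competing estimators need not be equivariant and may use knowledge of $f$, while $\delta_\pi$ uses none. The criterion does not involve the prior, the design or the loss.

Condition (1.3) holds whenever $ER^4<\infty$, since its numerator is at most $E[R^4;R>r]$. For Student errors with $d>2$ degrees of freedom, the numerator is of order $r^{4-d}$. The denominator has the same order if $d<4$, and is of order $\log r$ if $d=4$. Thus *$\delta_\pi$ is admissible under Student errors if and only if $d\ge4$.*

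Admissibility under normal errors does not by itself carry over to other spherical laws. We show this by the truncation method of Stein [18]. Put $v=W/(1+W)$, write $(\cdot)_j$ for the rising factorial, and define

$$\Psi_d(v)=\frac{\sum_{j\ge0}\frac{2j}{N+2j}c_jv^j}{\sum_{j\ge0}c_jv^j},\qquad c_j=\frac{(N/2+1)_j(d/2-1)_j}{(p/2)_j\,j!}.$$

PROPOSITION 3.2. *Let $f(t)\propto(1+t)^{-(N+d)/2}$ with $d>2$, and let $Q=I$. An estimator $b(v)X$ with bounded $b$ is inadmissible unless $b(v)\le\Psi_d(v)/v$ for almost every $v$.*

PROOF. Take $\sigma=1$ and put $\lambda=\|\theta\|^2/(1+\|\theta\|^2)$. Given $v$, the risk is a strictly convex quadratic in $b(v)$, minimized at $b_\theta=E[X'\theta\mid v]/E[\|X\|^2\mid v]$. Use polar coordinates with $\|(X,Z)\|=u(1+\|\theta\|^2)^{1/2}$, and let $U$ be one coordinate of a uniform unit vector in $\mathbb R^p$. With $t=(\lambda v)^{1/2}$,

$$v\,b_\theta=t\,\frac{\int_0^\infty u^NE[U(1+u^2-2utU)^{-(N+d)/2}]\,du}{\int_0^\infty u^{N+1}E[(1+u^2-2utU)^{-(N+d)/2}]\,du}.$$

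Expand in powers of $t$, use $EU^{2j}=(1/2)_j/(p/2)_j$, and evaluate the beta integrals. The result is $v\,b_\theta=\Psi_d(\lambda v)$.

Since $2j/(N+2j)$ increases in $j$, the function $\Psi_d$ is strictly increasing. Hence $b_\theta<\Psi_d(v)/v$ for every $\theta$. Truncating $b$ at $\Psi_d(v)/v$ therefore lowers the conditional risk wherever it changes $b$. □

Consider the simple estimator $\{1-\alpha/(\alpha+1+W)\}X$ of [12], with $\alpha=(p-2)/(n+2)$. It is admissible under normal errors for $n\ge2$ [16]. Its factor at $v=0$ is $(n+2)/N$, whereas $\Psi_d(v)/v\to(d-2)/p$. It is therefore inadmissible for $2<d<2+p(n+2)/N$. This range always contains laws with finite fourth moments.

**4. Minimaxity and admissibility.** Theorems 2.3, 2.5 and 3.1 together give the following result. None of the estimators in it depends on $f$.

COROLLARY 4.1. *Let $A$ be any full rank design with $p\ge3$ and $n\ge1$. In each case below, the estimator is minimax for every $f$, and is admissible exactly when (1.3) holds. In particular, it is generalized Bayes, minimax and admissible for every $f$ with $ER^4<\infty$.*

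(i) *The loss is predictive and the estimator is $\delta_*$ of (1.2).*

(ii) *The loss is predictive, $n\ge2p-6$, and the estimator is $\delta_\pi$ for any superharmonic $\pi$ of finite mass.*

(iii) *The loss is (1.1), $N+2\ge8(p+1)\log(1+\kappa)$, and the estimator is (2.8) with $a=0$.*

Part (ii) includes the priors $\sum_kw_k\|\theta-c_k\|^{2-p}$ with finitely many arbitrary targets $c_k$ and weights $w_k>0$. It thus carries the multiple shrinkage idea of George [9] over to unknown scale and spherical errors. See [2] for recent work with known variance.

For an example of part (iii), take the loss $L_2$, so that $Q=A'A$. The prior is then $\|\beta\|^{2-p}$, and the estimator of $\beta$ is

$$\left\{\int_0^\infty(A'A+g^{-1}I)^{-1}w(g)\,dg\right\}A'y.$$

This is a posterior average of the ordinary ridge estimators of Hoerl and Kennard [10]. Its admissibility under (1.3) needs no condition on the sample size or on $\kappa$.

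The admissibility criterion is exact, but the inequalities in (ii) and (iii) are only sufficient for minimaxity. Proposition 2.4 shows that the one in (ii) cannot be deleted. We have not determined the optimal threshold in either case.

**Appendix**

PROOF OF THEOREM 2.5. Rescale $Q$ so that $\min q_i=1$. Put $K=m-1$ and $v=(\lambda_1x_1,\dots,\lambda_px_p)'$, and let $E_w$ denote averaging over $w$. Then $G=-E_wv$, $\nabla_xV_g=2v$ and $\partial_gV_g=-v'Qv$. The identity $\int_0^\infty(dw/dg)\,dg=-w(0)$ reads

$$2KE_w[v'Qv/V_g]-E_w\sum q_i\lambda_i=-2w(0).$$

Differentiating $G$ and using this identity gives

$$\begin{aligned}
\operatorname{div}_x(QG)&=-2w(0)-2K(E_wv)'QE_w[v/V_g],\\
\partial_s\|G\|_Q^2&=-2K(E_wv)'QE_w[v/V_g]+2K\|G\|_Q^2E_w[1/V_g].
\end{aligned}$$

Let $t=s/V_g\le1$, and let $E_i$ denote averaging over the density $w_i\propto\lambda_iw$. Since $n-2\le2K$, the quantity $D$ in (2.5) satisfies

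$$sD<\sum_iq_ix_i^2(E_w\lambda_i)^2(6K-8KE_it).$$

It remains to prove that $E_it\ge3/4$.

Because $q_j\ge1$, we have

$$\frac1{1+q_j}\le\frac{\lambda_j(2g+1)}{\lambda_j(g)}\le\frac12,\qquad V_{2g+1}\le V_g\,\frac{1+t}2.$$

These bounds and Jensen's inequality give

$$1\ge2\int_0^\infty w_i(2g+1)\,dg\ge\frac2{(1+q_i)\prod_j(1+q_j)^{1/2}}\left(\frac{1+E_it}2\right)^{-K}.$$

One of the $q_j$ equals $1$, so

$$\left(\frac{1+E_it}2\right)^{-K}\le(1+\kappa)^{(p+1)/2}\le e^{K/8}\le(8/7)^K.$$

Hence $E_it\ge3/4$. □

The sufficiency part of Theorem 3.1 follows Blyth's method [3], with squared cutoffs as in Brown and Hwang [5]. The use of logarithmic cutoffs of comparable length in location and scale comes from [16]. We need two lemmas. The first chooses a range of scales suited to the error law, and the second bounds the cost of the cutoffs. Put

$$H(t)=E[R^4;R\le e^t],\qquad J(t)=e^{2t}E[R^2;R>e^t].$$

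LEMMA A.1. *Suppose (1.3) holds. There are pairs $(b,\ell)$, with $\ell\ge1$ arbitrarily large, such that $H(b)>0$ and the random variable $\tau\ge0$ with $P(\tau\ge t)=H(b-t)/H(b)$, $t\ge0$, satisfies*

$$J(b)\le4H(b),\qquad P(\tau\ge3\ell)\ge1/4,\qquad E\tau\le32\ell.$$

PROOF. If $ER^4<\infty$, take $b=4\ell$ and let $\ell\to\infty$. Then $J(b)\to0$, $H(\ell)/H(b)\to1$, and $E\tau=\int_{-\infty}^bH(t)\,dt/H(b)\le b+O(1)$.

Suppose $ER^4=\infty$. The function $\Phi=H+J=E[R^2\min(R^2,e^{2t})]$ increases from $0$ to $\infty$, with derivative $2J>0$. For integers $i$, define $t_i$ by $\Phi(t_i)=2^i$, and put $g_i=t_{i+1}-t_i$. As $i\to-\infty$, $g_i\to(\log2)/2$.

If all the $g_i$ were at most some $\bar g$, then for every $t$

$$2\Phi(t)\le\Phi(t+2\bar g)\le H(t)+e^{4\bar g}J(t),$$

contradicting (1.3). So there are arbitrarily large gaps with $g_i=\max_{j\le i}g_j\ge4$. For such an $i$, take $b=t_{i+1}$ and $\ell=(g_i-1)/3$.

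Since $\int_{t_i}^{t_i+1}2J\le2^i$, some $t\in[t_i,t_i+1]$ has $J(t)\le2^{i-1}$. Therefore

$$H(b-3\ell)=H(t_i+1)\ge\Phi(t)-J(t)\ge2^{i-1}=\Phi(b)/4.$$

This gives the first two inequalities. By the maximality of $g_i$,

$$P(\tau\ge jg_i)\le\Phi(t_{i+1-j})/H(b)\le4\cdot2^{-j},\qquad j=0,1,\dots.$$

Thus $E\tau\le8g_i\le32\ell$. □

Fix a Lipschitz function $\chi:\mathbb R\to[0,1]$ equal to $1$ on $[3,256]$ and to $0$ outside $[2,257]$. For a pair from Lemma A.1, define

$$k(\theta)=(1-\ell^{-1}\log^+\|\theta\|)^+,\qquad h(t)=\{E\chi^2((t+\tau)/\ell)\}^{1/2}.$$

Then $0\le h\le1$ and $\int h^2\le C\ell$. Markov's inequality gives $h^2(0)\ge1/8$, and Minkowski's inequality shows that $h$ has Lipschitz constant at most $C/\ell$.

The difference $\chi((t+\tau)/\ell)-\chi((\tilde t+\tau)/\ell)$ is $O(|t-\tilde t|/\ell)$, and it vanishes unless $|t+\tau|/\ell\le257+|t-\tilde t|$. Hence, with $w(t)=E(1+|t+\tau|/\ell)^{-3}$,

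$$\{h(t)-h(\tilde t)\}^2\le C\ell^{-2}e^{|t-\tilde t|/2}w(t),\qquad\int(\ell+|t|)w(t)\,dt\le C\ell^2.\tag{A.1}$$

The second bound uses $E\tau\le32\ell$.

Write $\delta=\delta_\pi$, $M=M_{N/2+2}$ and $\rho=\sqrt V$, and set

$$u=k(\theta)h(\log\rho),\qquad F(x,s)=\langle u^2(\theta-\delta)\rangle.$$

Integrals with weight $M$ below are over $(x,z)\in\mathbb R^N$, with $s=\|z\|^2$.

LEMMA A.2. *With the convention $0/0=0$, we have $\int M\|F\|^2/\langle u^2\rangle\le C$, uniformly in $(b,\ell)$.*

PROOF. Abbreviate $h=h(\log\rho)$ and $k=k(\theta)$, and put

$$k_0=k(x),\qquad\bar k=\langle k^2\mid\rho\rangle^{1/2},\qquad\zeta=\langle\xi\mid\rho\rangle,\qquad v=\bar kh.$$

Then $\langle v^2\rangle=\langle u^2\rangle$, $\langle\zeta\rangle=G$, and $(\bar k-k_0)^2\le\langle(k-k_0)^2\mid\rho\rangle$. Let a tilde denote evaluation at an independent copy of $\rho$, and define

$$I_1=\langle\rho^2h^2(k-k_0)^2\rangle,\qquad I_2=k_0^2\langle\|\zeta\|^2(h-\tilde h)^2\rangle.$$

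*Step 1: reduction to $I_1$ and $I_2$.* Split $F=F_1+F_2$, where

$$F_1=\langle h^2(k^2-\bar k^2)\xi\rangle,\qquad F_2=\langle v^2(\zeta-G)\rangle.$$

Since $\|\xi\|\le\rho$, the Cauchy–Schwarz inequality gives

$$\|F_1\|^2\le\langle\rho^2h^2(k-\bar k)^2\rangle\langle h^2(k+\bar k)^2\rangle\le16I_1\langle u^2\rangle.$$

For $F_2$ we symmetrize, in the manner of Eaton [7]. From $F_2=\frac12\langle(v^2-\tilde v^2)(\zeta-\tilde\zeta)\rangle$ we get

$$\|F_2\|^2\le\langle u^2\rangle\langle(v-\tilde v)^2\|\zeta-\tilde\zeta\|^2\rangle.$$

Now write $v=k_0h+(\bar k-k_0)h$, and likewise for $\tilde v$. By symmetry, the first summands contribute at most $CI_2$ to the last expectation. The second summands contribute at most $CI_1$, because $\|\zeta\|\le\rho$ and $\langle\tilde\rho^2\rangle\le Cs\le C\rho^2$ by (2.4). Thus $\|F\|^2/\langle u^2\rangle\le C(I_1+I_2)$.

*Step 2: the integral of $I_1$.* Let $\Omega_1$ consist of the first $p$ coordinates of $\Omega$. Polar coordinates about $(\theta,0)$ give

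$$\int MI_1=C\int_0^\infty h^2(\log\rho)\left[\int\pi(\theta)\frac{E\{k(\theta+\rho\Omega_1)-k(\theta)\}^2}{\rho^2}\,d\theta\right]\frac{d\rho}\rho.$$

The difference quotient is at most $\int_0^1E\|\nabla k(\theta+t\rho\Omega_1)\|^2dt$. Translate $\theta$, and use the spherical symmetry of $\Omega_1$ together with $\pi_r\le C\pi$. The bracket is then at most

$$C\int\pi\|\nabla k\|^2d\theta\le C\ell^{-2}\int_1^{e^\ell}\pi_r(0)r^{p-3}dr\le C/\ell,$$

because finite mass gives $\pi_r(0)\le Cr^{2-p}$. Since $\int h^2\le C\ell$, we obtain $\int MI_1\le C$.

*Step 3: the integral of $I_2$.* Put $r=\|\xi\|$. The vector $\pi_r(x)\zeta$ is the mean of $\xi\,\pi(x+\xi)$ over the sphere $\|\xi\|=r$. For a single center $c$, the mean of $\xi\|x+\xi-c\|_B^{2-p}$ has norm at most $Cr^2\max(r,\|x-c\|)^{1-p}$. When $\|x-c\|\le2r$, this follows from Newton's formula. Otherwise, subtract $\xi\|x-c\|_B^{2-p}$, which has mean zero, and use the mean value theorem.

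Integrating over $c$, and applying Cauchy–Schwarz and (2.3), we get

$$\pi_r(x)\|\zeta\|^2\le Cr^4\int\max(r,\|x-c\|)^{-p}\mu(dc).$$

The integral of $\max(r,\|x-c\|)^{-p}$ over $\|x\|\le e^\ell$ is largest at $c=0$. So, for fixed $r\le\rho$,

$$\int k_0^2\pi_r(x)\|\zeta\|^2dx\le Cr^4\{1+\log^+(e^\ell/r)\}\le C\rho^4(\ell+|\log\rho|).\tag{A.2}$$

The last step holds because the middle expression increases in $r$.

Both $\rho$ and $\tilde\rho$ are at least $\sqrt s$. By (A.1) and (2.4), the average of $(h-\tilde h)^2$ over $\tilde\rho$ is therefore at most $C\ell^{-2}(\rho/\sqrt s)^{1/2}w(\log\rho)$. Combining this with (A.2) yields

$$\int MI_2\le\frac C{\ell^2}\int_{\mathbb R^n}\int_0^\infty r^{p-1}\rho^{-N}\left(\frac\rho{\|z\|}\right)^{1/2}(\ell+|\log\rho|)\,w(\log\rho)\,dr\,dz.$$

Put $r=\rho\cos\vartheta$ and $\|z\|=\rho\sin\vartheta$. The angular integral $\int_0^{\pi/2}\cos^{p-1}\vartheta\,\sin^{n-3/2}\vartheta\,d\vartheta$ is finite for $n\ge1$. The radial integral is $\int(\ell+|t|)w(t)\,dt\le C\ell^2$. Hence $\int MI_2\le C$. □

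PROOF OF THEOREM 3.1. *Sufficiency.* Assume (1.3). By convexity of the loss, we need only consider nonrandomized competitors. Suppose that $\delta+\gamma(x,z)$ has risk nowhere larger than that of $\delta$. We show that $\gamma=0$ almost everywhere.

For a pair from Lemma A.1, define the measure

$$\Pi(d\theta,d\sigma)=\pi(\theta)k^2(\theta)\,\chi^2\!\left(\frac{\log\sigma+b}\ell\right)\sigma^{-3}d\theta\,d\sigma.$$

We have $\int\pi k^2\le Ce^{2\ell}$, and $\log\sigma\ge2\ell-b$ on the support of $\Pi$. So $\Pi$ has total mass at most $Ce^{2b-2\ell}$. By (2.4), the loss of $\delta$ is at most $CR^2$. Its integrated risk is therefore finite, and the event $R>e^b$ contributes at most

$$Ce^{-2\ell}J(b)\le Ce^{-2\ell}H(b).\tag{A.3}$$

On the event $R\le e^b$, substitute $\sigma=\rho/R$. This turns $\sigma^{-5}d\sigma$ into $R^4\rho^{-5}d\rho$. Under the weight $R^41\{R\le e^b\}/H(b)$, the variable $b-\log R$ has the law of $\tau$. Hence, for any estimator $\hat\theta$,

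$$\int\sigma^{-2}E[\|\hat\theta-\theta\|_Q^2;R\le e^b]\,d\Pi=\frac{H(b)}{|\mathbb S^{N-1}|}\int M\langle u^2\|\hat\theta-\theta\|_Q^2\rangle,\tag{A.4}$$

where $|\mathbb S^{N-1}|$ is the area of the unit sphere.

Integrate the assumed risk inequality against $\Pi$, and discard the competitor's loss on $R>e^b$. By (A.3) and (A.4),

$$\int M\langle u^2\|\delta+\gamma-\theta\|_Q^2\rangle\le\int M\langle u^2\|\delta-\theta\|_Q^2\rangle+Ce^{-2\ell}<\infty.$$

Expanding the square gives

$$\int M\langle u^2\rangle\|\gamma\|_Q^2\le2\int M\gamma'QF+Ce^{-2\ell},\tag{A.5}$$

with a finite left side. By Cauchy–Schwarz and Lemma A.2, that side is bounded uniformly in $(b,\ell)$.

Let $\ell\to\infty$ along a sequence for which $h(0)\to h_\infty$, where necessarily $h_\infty>0$. Since $h$ has Lipschitz constant at most $C/\ell$, we have $u\to h_\infty$ pointwise and boundedly. Thus $\langle u^2\rangle\to h_\infty^2$, and $F\to h_\infty^2\langle\theta-\delta\rangle=0$ pointwise. Fatou's lemma now gives $\gamma\in L^2(M)$.

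Since $u\le1$, Lemma A.2 also shows that $F$ is bounded in $L^2(M)$. A bounded sequence in $L^2$ that tends to zero pointwise tends to zero weakly. So the right side of (A.5) tends to zero. A second application of Fatou's lemma gives $\int M\|\gamma\|_Q^2=0$.

As $M>0$ and the data have a Lebesgue density, the two estimators have the same risk function. Hence $\delta$ is admissible.

*Necessity.* Suppose (1.3) fails. Then $R$ is unbounded, and

$$E[R^4;R\le r]\le Cr^2E[R^2;R>r]\qquad\text{for all }r>0.\tag{A.6}$$

For large $r$ this is the failure of (1.3). For bounded $r$ it follows from $E[R^4;R\le r]\le r^2ER^2$.

We construct a perturbation of $\delta$ whose first-order effect on the risk is always negative. Let $T=M_{m-1}$, so that

$$\partial_sT=-(m-1)M,\qquad\nabla_xT=2(m-1)MG.$$

Define

$$Y(x,t)=-\frac x{t^2(\|x\|^2+1+t^{-2/N})^{p/2}},\qquad\gamma=s^{1-n/2}M\,Y(x,T).$$

Consider $D$ of Lemma 2.2 with $\phi=\gamma$ and $\psi=G'\gamma$. It satisfies

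$$(m-1)s^{n/2-1}D=-\operatorname{div}_x\{(\partial_sT)Y(x,T)\}+\partial_s\{(\nabla_xT)'Y(x,T)\}.$$

The terms containing second derivatives of $T$ cancel, as do those containing $\partial_tY$. What remains is $-(\partial_sT)(\operatorname{div}_xY)(x,T)$. Writing $\Lambda=s^{1-n/2}M/T^2$ and $\omega=1+T^{-2/N}$, we obtain

$$\gamma=-\frac{\Lambda x}{(\|x\|^2+\omega)^{p/2}},\qquad D=-\frac{p\Lambda\omega}{(\|x\|^2+\omega)^{p/2+1}}<0.$$

Put $L=1+\|(x,z)\|$. Lemma 2.1 and finite mass give

$$T\asymp s^{-n/2-1}\pi_{\sqrt s}(x),\qquad\Lambda\asymp\frac s{\pi_{\sqrt s}(x)},\qquad C^{-1}L^{2-p}\le\pi_{\sqrt s}(x)\le Cs^{1-p/2}.$$

In particular, $T\le Cs^{-N/2}$, so $\|x\|^2+\omega\ge L^2/C$ and

$$\|\gamma\|\le Cs/L\le C\sqrt s.\tag{A.7}$$

Thus Lemma 2.2 applies. Moreover, where $\sqrt s\ge L/4$ we have $\Lambda\asymp s^{p/2}$ and $\omega\asymp\|x\|^2+\omega\asymp s$. On that set, $D\le-1/C$.

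Fix $\theta$ and put $\rho_0=1+\|\theta\|$. If $\rho>\rho_0$, then $L\le2\rho$ throughout the ball of radius $\rho$ about $(\theta,0)$. A fixed positive fraction of this ball has $\sqrt s\ge\rho/2\ge L/4$. Lemma 2.2 therefore gives, for every $\rho$,

$$E[\gamma'(\delta-\theta)\mid\sigma R=\rho]\le-C^{-1}\rho^2\,1\{\rho>\rho_0\}.$$

On the sphere of radius $\rho$, (A.7) gives $\|\gamma\|^2\le C\min(\rho^2,\rho^4/\rho_0^2)$, since $L\ge\rho_0/2$ when $\rho\le\rho_0/2$.

With $r=\rho_0/\sigma$, the risk of $\delta+\epsilon Q^{-1}\gamma$ minus the risk of $\delta$ is consequently at most

$$-C^{-1}\epsilon\,E[R^2;R>r]+C\epsilon^2\bigl\{E[R^2;R>r]+r^{-2}E[R^4;R\le r]\bigr\}.$$

By (A.6), one sufficiently small $\epsilon>0$ makes this negative for all $\theta$ and $\sigma$. Hence $\delta$ is inadmissible. □
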